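\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Pb}{\bar{P}}

\begin{document}
\title{Community Detection with Arbitrary Side Information: The Optimal Probability of Exact Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact recovery threshold of the stochastic block model with side information is known to first order in $\log n$, where $n$ is the number of nodes. This paper determines the optimal probability of exact recovery itself, including inside the critical window. The model has any fixed number of communities, edge distributions with bounded likelihood ratios, and side information whose alphabet and distribution are arbitrary and may vary with $n$. Let $\lambda/n$ be the error probability for one node when all other labels are revealed. It is shown that exact recovery is possible if and only if weak recovery is possible and $\lambda\to0$. When weak recovery is possible, the optimal success probability is $e^{-\lambda}+o(1)$, and a polynomial-time algorithm attains it. A single-letter expression gives $\lambda$ within a constant factor. For two symmetric communities the weak recovery condition is not needed, and at logarithmic degrees $\lambda$ is found within a factor $1+o(1)$. In particular, on the threshold curve for noisy labels, the optimal success probability tends to $1$ along one branch, to $e^{-1}$ along the other, and to $e^{-1/2}$ where they meet.
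\end{abstract}

\section{Introduction}

In the stochastic block model (SBM)~\cite{HLL,survey}, each of $n$ nodes carries a hidden label, and the edges are drawn independently with probabilities determined by the labels of their endpoints. Weak recovery asks for all but a small fraction of the labels, and exact recovery asks for all of them. For two symmetric communities with edge probabilities $a\frac{\log n}{n}$ and $b\frac{\log n}{n}$, the threshold of exact recovery is $(\sqrt a-\sqrt b)^2=2$~\cite{ABH,MNS}. Thresholds for several communities and for labeled edges appear in~\cite{AS,YP}.

Nodes often come with observations of their own. Saad and Nosratinia~\cite{SN18} found how the binary threshold moves under noisy labels, partially revealed labels and finite-alphabet features; a related sufficient condition is in~\cite{AAV}. They later treated continuous features and settled a finite-alphabet case that had remained open~\cite{SN19}. Semidefinite programs reach such thresholds~\cite{ESN,SZH}, and Gaussian features were analyzed in~\cite{AFW}. Dreveton {\em et al.}~\cite{DFF} gave a Chernoff-type criterion for general edge and attribute distributions under a regularity condition. Gaudio and Joshi~\cite{GJ} gave optimal spectral algorithms for two communities with general side information. Most recently, Asadi {\em et al.}~\cite{ADJP} corrected the necessary condition of~\cite{DFF}. For logarithmic degrees and finite attribute alphabets, their criterion compares a normalized Chernoff--TV divergence with one.

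These results locate the transition to first order in $\log n$. They do not decide whether recovery is possible when the normalized divergence tends to one, and they do not give the probability of success there. Finer results are known {\em without} side information. The closest is due to Mossel {\em et al.}~\cite{MNS}, who proved that a planted bisection can be recovered if and only if a single-node error probability is $o(1/n)$. Zhou and Li~\cite{ZL} and Zhou~\cite{Zhou} obtained misclassification rates within a constant factor of the single-node error. Esposito~\cite{Esposito} studied the minimax exact recovery risk in the critical window of a weighted block model.

This paper shows that the single-node problem determines the probability of exact recovery, with no loss even in the constant and with no regularity condition on the side information.

\section{System Model and Contributions}\label{sec:model}

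The labels $x_1,\dots,x_n\in[k]=\{1,\dots,k\}$ are i.i.d.\ with $\PP(x_i=u)=p_u\ge p_0>0$. Given the labels, all observations are independent. The edge observation $G_{ij}=G_{ji}$, $i\neq j$, has density $f_{x_ix_j}=f_{x_jx_i}$ with respect to a probability measure $\nu$. The side information $y_i$ has density $g_{x_i}$ with respect to a measure $\mu$. We assume
\begin{equation}\label{eq:bounded}
\rho^{-1}\le f_{uv}\le\rho\qquad\text{for all }u,v\in[k].
\end{equation}
The constants $k,p_0,\rho$ are fixed. Everything else, including both alphabets, may depend on $n$ in any way. As in~\cite{SN18}, the detector knows the model. Running times count an evaluation of a density as one operation.

Condition~\eqref{eq:bounded}, also used in~\cite{YP}, restricts only the edges. It holds for every SBM whose edge probabilities are of the same order and bounded away from one, in particular for the model of~\cite{SN18}.

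Let $\Gamma$ be the group of permutations $\sigma$ of $[k]$ with $p_{\sigma u}=p_u$, $f_{\sigma u\,\sigma v}=f_{uv}$ and $g_{\sigma u}=g_u$ for all $u,v$. No detector can tell $x$ from $\sigma x$ when $\sigma\in\Gamma$. With $H$ denoting Hamming distance, define
\[
\ell(z,x)=\frac1n\min_{\sigma\in\Gamma}H(z,\sigma x),
\]
and let $\ell_0\le\ell$ be the same minimum over all permutations. Exact recovery means $\PP(\ell=0)\to1$. Our converse is proved for $\ell_0$ and our achievability for $\ell$, which is the stronger choice in each case. The results are expressed through
\begin{align*}
P_g&\triangleq\text{the least error probability for $x_1$ given }(G,y,x_2,\dots,x_n),\qquad \lambda\triangleq nP_g,\\
P_w&\triangleq\min_{\hat x}\PP\big(\ell(\hat x(G,y),x)>p_0/10\big).
\end{align*}
We call $P_g$ the genie error, and say that weak recovery is possible if $P_w\to0$. The symbol $n^{-\omega(1)}$ denotes a term that vanishes faster than every power of $1/n$. We prove the following.

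\begin{itemize}
\item The least failure probability $P_e^*=\min_{\hat x}\PP(\ell>0)$ satisfies
\begin{equation}\label{eq:main}
(1-o(1))(1-e^{-\lambda})-n^{-\omega(1)}\le P_e^*\le(1+o(1))(1-e^{-\lambda})+P_w+n^{-\omega(1)},
\end{equation}
and a polynomial-time algorithm meets the upper bound (Theorems~\ref{th:converse} and~\ref{th:achieve}). Since $P_e^*\ge P_w$, exact recovery is possible if and only if $P_w\to0$ and $\lambda\to0$.

\item If $P_g$ lies between two negative powers of $n$ and $P_w=o(P_g)$, the least expected fraction of misclassified nodes is $(1+o(1))P_g$, by the same theorems.

\item A single-letter expression gives $\lambda$ within a constant factor (Theorem~\ref{th:single}). It adds to the divergence of~\cite{ADJP} the factor that decides the critical case. Lemma~\ref{le:weak} lists common models in which $P_w=n^{-\omega(1)}$.

\item For two symmetric communities recovered up to a global flip, \eqref{eq:main} holds without $P_w$, whatever the side information. In the graph model of~\cite{SN18}, $\lambda$ is found within a factor $1+o(1)$ (Theorem~\ref{th:binary}). This resolves the critical windows for noisy and partially revealed labels (Corollaries~\ref{co:noisy} and~\ref{co:erasure}).
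\end{itemize}

\begin{remark}
The term $P_w$ is needed in general. Take four equiprobable labels $(s,t)\in\{1,2\}\times\{0,1\}$. Let $G$ be a binary symmetric SBM on the coordinate $s$ with $(\sqrt a-\sqrt b)^2>2$. Let $y_i$ consist of two bits, where bit number $s$ equals $t$ and the other is a fair coin. The genie finds $s$ from the graph and reads off $t$, so $\lambda\to0$. However, exchanging the two values of $s$ at all nodes and reading $t$ again gives an equally likely labeling, at $\ell_0$-distance $\frac12-o(1)$ from the truth. Hence $P_w\ge\frac12-o(1)$, and even the partition cannot be recovered. Pairwise criteria such as those of~\cite{DFF,ADJP} therefore need an additional hypothesis when the graph does not separate all communities.
\end{remark}

\begin{remark}
Some restriction on the edges is also needed for~\eqref{eq:main}. Take two equiprobable communities, edge probability $2/n$ within and $0$ across, and labels observed with error probability $1/n$. The genie errs only at isolated nodes with a wrong observation, so $\lambda\to e^{-1}$. The optimal detector fails at these nodes too. In addition, an asymptotically independent Poisson$(e^{-2})$ number of isolated edges have conflicting observations, and each has two labelings of asymptotically equal posterior probability. The success probability is thus at most $\exp(-e^{-1}-e^{-2}/2)+o(1)$. Our theorems do not cover unbounded edge likelihood ratios, which~\cite{MNS,DFF} allow.
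\end{remark}

\section{Arbitrary Side Information}\label{sec:general}

Throughout, $n$ is large, and $c,C$ are positive constants that depend only on fixed parameters. A quantity is {\em negligible} if it is $O(e^{-c(\log n)^{1.6}})$. Set
\[
\Pb=P_g+e^{-(\log n)^{1.5}},\qquad \tau=(\log n)^{-2},\qquad L=(\log n)^{1/(20k^2)}.
\]
A negligible quantity is $o(\Pb^r)$ for every fixed $r$. The separation of two labels by the graph and by the side information is measured by
\[
d_{uv}=\sqrt n\max_w\|f_{uw}-f_{vw}\|,\qquad B_{uv}=\int\sqrt{g_ug_v}\,d\mu,
\]
where the norm is that of $L^2(\nu)$. Note that $d$ satisfies the triangle inequality. For any two edge densities, $\int\sqrt{ff'}\,d\nu=1-\frac12\|\sqrt f-\sqrt{f'}\|^2\ge\rho^{-1}$, so~\eqref{eq:bounded} gives
\begin{equation}\label{eq:aff}
e^{-C\|f-f'\|^2}\le\int\sqrt{ff'}\,d\nu\le e^{-c\|f-f'\|^2}.
\end{equation}
Probability densities satisfy $\int\min(q,q')\ge\frac12(\int\sqrt{qq'})^2$ by the Cauchy--Schwarz inequality. Applied to the genie's observations, this yields
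\begin{equation}\label{eq:lecam}
P_g\ge cB_{uv}^2e^{-Cd_{uv}^2}\qquad(u\ne v).
\end{equation}

Ties and near-ties in the likelihood can account for a constant fraction of $P_g$, and small changes in the other labels can break them either way. To control this effect we perturb the likelihood with i.i.d.\ standard normal variables $\xi_{iu}$, independent of everything else. For a labeling $z$ of a set $J\not\ni i$ and a label $v\ne x_i$, define
\begin{align*}
S_i(u;z)&=\log\big(p_ug_u(y_i)\big)+\sum_{j\in J}\log f_{uz_j}(G_{ij}),\\
Y_{iv}(z)&=S_i(x_i;z)-S_i(v;z)+\tau(\xi_{ix_i}-\xi_{iv}),\\
\Lambda_{iv}(z)&=\sum_{j\in J}\log\frac{f_{vz_j}(G_{ij})}{f_{x_iz_j}(G_{ij})}.
\end{align*}
The margin $Y_{iv}(z)$ lies in $(-\infty,\infty]$ almost surely. Up to a null set, $E_i(z)=\{\min_{v\neq x_i}Y_{iv}(z)<0\}$ is the event that maximizing $S_i(u;z)+\tau\xi_{iu}$ gives a wrong label. Write $x_J$ for the restriction of $x$ to $J$, $x_{-i}$ for all labels but $x_i$, and
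\[
E_i=E_i(x_{-i}),\qquad N=\sum_{i=1}^n\mathbf 1_{E_i}.
\]

\begin{definition}
Fix a partition of the nodes into $V_1,V_2,V_3$ of sizes $n/3\pm1$.
\begin{itemize}
\item The vector $x$ is {\em balanced} if each label $u$ occurs $np_u/3\pm n^{2/3}$ times in each $V_s$. This fails with negligible probability.
\item A set $J$ is {\em typical} if each label $u$ occurs $np_u\pm n/\log^4n$ times in $x_J$.
\item A labeling $z$ of $J$ is {\em accurate} if each label occurs at least $p_0n/4$ times in $x_J$, $H(z,x_J)\le n/L$, and $\sum_{j\in J}d_{x_jz_j}\le n(\log n)^{0.46}$.
\end{itemize}
\end{definition}

Three lemmas are shared by the converse and the achievability proof. In each, $i\notin J$, $x_i=u\ne v$, and $z$ is a fixed labeling of $J$. All bounds are uniform in these choices.

\begin{lemma}\label{le:mgf}
Let $\theta=\frac1n\big(|J|d_{uv}^2+d_{uv}\sum_{j\in J}d_{x_jz_j}\big)$ and $\Lambda=\Lambda_{iv}(z)$. Then $\EE[e^{t\Lambda}\mid x]\le e^{C\theta}$ for $|t|\le2$. If $\theta\le1$, then $\EE[|\Lambda|e^{|\Lambda|}\mid x]\le C\sqrt\theta$.
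\end{lemma}

\begin{lemma}\label{le:crude}
If $z$ is accurate, then for every fixed $\Delta\ge0$,
\[
\PP\big(S_i(u;z)-S_i(v;z)\le\Delta\mid x\big)\le n^{o(1)}B_{uv}^{1/2}e^{-cd_{uv}^2}.
\]
If also $d_{uv}>\log n$, then $\PP(Y_{iv}(z)\le\Delta\mid x)$ is negligible.
\end{lemma}

\begin{lemma}\label{le:stable}
Suppose that $J$ is typical.
\begin{enumerate}
\item Given $x_J$, with $x_i$ drawn from the prior, the least error probability for $x_i$ from $y_i$ and $(G_{ij})_{j\in J}$ is $P_g+o(\Pb)$. So is $\PP(E_i(x_J)\mid x_J)$.
\item For all $\Delta\ge0$, $\PP(|Y_{iv}(x_J)|\le\Delta\mid x)$ is at most $C\tau^{-1}\Delta e^{\Delta}\Pb$ plus a negligible term independent of $\Delta$.
\end{enumerate}
\end{lemma}

The proofs are in Appendices~\ref{app:mgf} and~\ref{app:stable}. Lemma~\ref{le:stable} compares probabilities directly with $P_g$, without computing $P_g$. This is why no large deviation principle for the side information is required.

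\subsection{Necessary Conditions}

\begin{theorem}\label{th:converse}
Every detector $\hat x$ satisfies
\begin{align*}
\PP(\ell_0(\hat x,x)>0)&\ge(1-o(1))(1-e^{-\lambda})-n^{-\omega(1)},\\
\EE\,\ell_0(\hat x,x)&\ge(1-o(1))P_g-n^{-\omega(1)}.
\end{align*}
\end{theorem}

The proof rests on a Poisson approximation for $N$.

\begin{lemma}\label{le:moments}
For each fixed $r\geq 1$, $\PP(E_1\cap\dots\cap E_r)=P_g^r+o(\Pb^r)$.
\end{lemma}

\begin{IEEEproof}
Let $J=\{r+1,\dots,n\}$, which is typical except with negligible probability. Condition on $x$ with $J$ typical, and on the edges $G^0$ among the first $r$ nodes. The events $E_1,\dots,E_r$ are then independent. For $i\le r$,
\[
Y_{iv}(x_{-i})=Y_{iv}(x_J)-\Lambda_{iv},\qquad \Lambda_{iv}=\Lambda_{iv}(x_{[r]\setminus\{i\}}),
\]
where $|\Lambda_{iv}|\le C$ is fixed by the conditioning. The events $E_i$ and $E_i(x_J)$ can differ only if $|Y_{iv}(x_J)|\le|\Lambda_{iv}|$ for some $v$. Let $\Delta_i$ be the sum of $|\Lambda_{iv}|$ over those $v$ with $d_{x_iv}\le\log n$. Apply Lemma~\ref{le:stable} to these $v$ and Lemma~\ref{le:crude} to the others. Up to a negligible term,
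\[
\big|\PP(E_i\mid x,G^0)-\PP(E_i(x_J)\mid x)\big|\le C\tau^{-1}\Delta_i\Pb .
\]
By Lemma~\ref{le:stable} the second probability is at most $C\Pb$, so both are at most $C\Pb/\tau$. By Lemma~\ref{le:mgf}, $\EE[\Delta_i\mid x]\le Cn^{-1/2}\log n$. Taking the product over $i$ and averaging over $G^0$,
\[
\PP(E_1\cap\dots\cap E_r\mid x)=\prod_{i=1}^r\PP(E_i(x_J)\mid x)+o(\Pb^r).
\]
The $i$th factor depends only on $x_i$ and $x_J$. Averaging over $x_1,\dots,x_r$ turns the product into $(P_g+o(\Pb))^r$.
\end{IEEEproof}

\begin{lemma}\label{le:poisson}
If $N'$ is a nonnegative integer random variable with $\EE|N'-N|=o(n\Pb)$, then $\PP(N'>0)=(1+o(1))(1-e^{-\lambda})\pm n^{-\omega(1)}$.
\end{lemma}

\begin{IEEEproof}
For those $n$ with $\Pb>2P_g$, both $\EE N'$ and $\lambda$ are $n^{-\omega(1)}$. For the remaining $n$, Lemma~\ref{le:moments} shows that the $r$th factorial moment of $N$ is $(1+o(1))\lambda^r$, and $\EE|N'-N|=o(\lambda)$. Pass to a subsequence on which $\lambda$ has a limit in $[0,\infty]$. If the limit is zero, the Bonferroni inequalities give $\PP(N>0)=(1+o(1))\lambda$. If it is positive and finite, $N$ has a Poisson limit by the method of moments. If it is infinite, $N/\lambda\to1$ in probability by Chebyshev's inequality. Each conclusion carries over to $N'$.
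\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:converse}]
We first remove the permutation from the loss. Reveal the labels of a uniformly random set $A$ of $\lceil\sqrt n\rceil$ nodes, and let $\hat x'$ be the relabeling $\sigma\hat x$ that agrees best with $x$ on $A$. By Hoeffding's inequality, except with negligible probability, $x$ is balanced and for every $\sigma$ the fraction of disagreements on $A$ is within $n^{-1/8}$ of $H(\sigma\hat x,x)/n$. If $\ell_0\le p_0/4$, all permutations but the best have $H(\sigma\hat x,x)\ge3p_0n/4$, so the best is chosen. Otherwise the additive loss $2n^{-1/8}$ is $o(\ell_0)$. In both cases
\begin{equation}\label{eq:align}
H(\hat x',x)\le(1+o(1))\,n\,\ell_0(\hat x,x).
\end{equation}
For $i\notin A$, the guess $\hat x'_i$ uses no more than the genie's information, so it errs with probability at least $P_g$. This proves the second inequality.

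For the first, also reveal the vectors $y_i'\in\mathbb R^k$ with $y'_{iu}=\tau\mathbf 1\{x_i=u\}+\xi_{iu}$. (Adding a vanishing side channel is a familiar device; see, e.g.,~\cite{Montanari}.) The observation $y_i'$ adds $\tau y'_{iu}$ to the log-likelihood of label $u$, up to a term independent of $u$. Hence, for $i\notin A$, changing the true label $x_i$ to $v$ multiplies the posterior probability by $\exp(-Y_{iv}(x_{-i})-\tau^2)$. The maximum a posteriori detector for the enlarged observations therefore fails whenever
\[
N'=\big|\{i\notin A:\min_{v\neq x_i}Y_{iv}(x_{-i})<-\tau^2\}\big|
\]
is positive. By its optimality, $\PP(\hat x'\ne x)\ge\PP(N'>0)$. Lemma~\ref{le:stable} with $\Delta=\tau^2$ gives
\[
\EE|N-N'|\le C|A|\Pb+Cn\tau\Pb+o(n\Pb)=o(n\Pb).
\]
Lemma~\ref{le:poisson} and~\eqref{eq:align} finish the proof.
\end{IEEEproof}

\subsection{Sufficient Conditions}

The algorithm in Table~\ref{tab:alg} uses a spectral step and two likelihood updates. Sample splitting and leave-one-out updates come from~\cite{CRV,GMZZ}, and were combined in a similar way in~\cite{ZL}. Here the last update is perturbed, which lets it match the errors of the perturbed genie node by node. A bounded list of candidates is kept, because the spectral step does not know which cluster carries which label.

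\begin{lemma}\label{le:list}
Let $P_g\le n^{-\kappa}$ for a fixed $\kappa>0$, and let $V$ be one of $V_1,V_2,V_3,[n]$. The polynomial-time procedure of Appendix~\ref{app:list} uses only the observations inside $V$ and returns at most $k!$ labelings of $V$. Given any balanced $x$, except with negligible probability, one of them is accurate and any two differ in at least $p_0n/4$ nodes.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:list}.
\end{IEEEproof}

\begin{table}
\caption{Detection algorithm.}\label{tab:alg}
\centering
\begin{tabular}{|p{6in}|}
\hline
1: Draw $\xi$. For $s=1,2,3$, compute the list $\mathcal L_s$ of Lemma~\ref{le:list} on $V_s$.\\
2: For each $(z^1,z^2,z^3)\in\mathcal L_1\times\mathcal L_2\times\mathcal L_3$, form a candidate $\hat x$ as follows.\\
\quad (a) For each $s$ and each $j\notin V_s$, set $\tilde z^s_j=\arg\max_uS_j(u;z^s)$.\\
\quad (b) For $i\in V_t$, let $s=t+1$ and $s'=t+2$ modulo $3$. Set $z^{(i)}_j=\tilde z^s_j$ for $j\notin V_s\cup\{i\}$, and $z^{(i)}_j=\tilde z^{s'}_j$ for $j\in V_s$.\\
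\quad (c) Set $\hat x_i=\arg\max_u\{S_i(u;z^{(i)})+\tau\xi_{iu}\}$ for every $i$.\\
3: Output the candidate maximizing $\sum_{z\in\Gamma\hat x}\prod_ip_{z_i}g_{z_i}(y_i)\prod_{i<j}f_{z_iz_j}(G_{ij})$.\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{th:achieve}
The algorithm of Table~\ref{tab:alg} runs in polynomial time, and its output satisfies
\[
\PP(\ell>0)\le(1+o(1))(1-e^{-\lambda})+P_w+n^{-\omega(1)}.
\]
If $P_g\le n^{-\kappa}$ for a fixed $\kappa>0$, there is also a detector with $\EE\,\ell\le(1+o(1))P_g+P_w+n^{-\omega(1)}$.
\end{theorem}

The first bound is trivial when $P_g>n^{-1/2}$, so assume $P_g\le n^{-\kappa}$. Let $\hat x[x]$ be the candidate built from the list members closest to $x_{V_1},x_{V_2},x_{V_3}$.

\begin{lemma}\label{le:match}
$\EE\,|H(\hat x[x],x)-N|=o(n\Pb)$.
\end{lemma}

\begin{IEEEproof}
Condition on a balanced $x$. To analyze Step 2(a), condition also on the observations inside $V_s$, and assume that $z^s$ is accurate. The labels $\tilde z^s_j$, $j\notin V_s$, are then independent. By Lemma~\ref{le:crude}, $B_{uv}\le1$ and~\eqref{eq:lecam}, a node with label $u$ receives $v\ne u$ with probability at most
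\[
n^{o(1)}B_{uv}^{1/2}e^{-cd_{uv}^2}\le n^{o(1)}\big(B_{uv}^2e^{-Cd_{uv}^2}\big)^{c'}\le n^{-c''}.
\]
The first expression is negligible if $d_{uv}>\log n$. By Hoeffding's inequality and a union bound, except with negligible probability,
\begin{equation}\label{eq:good}
H(z^{(i)},x_{-i})\le n^{1-c}\quad\text{and}\quad d_{x_jz^{(i)}_j}\le\log n\ \text{ for all }j\ne i .
\end{equation}

Now fix $i\in V_t$. The labeling $z=z^{(i)}$ is computed from $z^s$, $z^{s'}$, the variables $y_j$ with $j\ne i$, and edges not incident to $i$. Given $x$, it is therefore independent of $y_i$, of $\xi$ and of the edges at $i$. Condition on a value of $z$ satisfying~\eqref{eq:good}; such a value is accurate. Let $J$ be the set on which $z$ is correct and $J'$ the set on which it is wrong. Then $J$ is typical, and
\[
Y_{iv}(z)=Y_{iv}(x_J)-\Lambda_{iv}(z_{J'}),\qquad Y_{iv}(x_{-i})=Y_{iv}(x_J)-\Lambda_{iv}(x_{J'}).
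\]
If $d_{x_iv}>\log n$, both margins are positive except with negligible probability, by Lemma~\ref{le:crude}. Otherwise, let $\Lambda$ be either of the subtracted terms. It is independent of $Y_{iv}(x_J)$, and Lemma~\ref{le:mgf} applies with $\theta\le2n^{-c}\log^2n$. By Lemma~\ref{le:stable},
\[
\PP\big(|Y_{iv}(x_J)|\le|\Lambda|\big)\le C\tau^{-1}\Pb\,\EE\big[|\Lambda|e^{|\Lambda|}\big]+o(\Pb)=o(\Pb).
\]
So, except with probability $o(\Pb)$, the margins $Y_{iv}(z)$ and $Y_{iv}(x_{-i})$ have the same sign for every $v$. In that case node $i$ is misclassified exactly when $E_i$ occurs. Summing over $i$ proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:achieve}]
There are at most $(k!)^3$ candidates, so the running time is polynomial. Lemmas~\ref{le:moments}, \ref{le:poisson} and~\ref{le:match} give
\begin{equation}\label{eq:ref}
\PP(\hat x[x]\ne x)\le(1+o(1))(1-e^{-\lambda})+n^{-\omega(1)},\qquad \tfrac1n\EE H(\hat x[x],x)=P_g+o(\Pb).
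\end{equation}
It remains to select a candidate without knowing $x$. Let $\check x$ attain $P_w$, and let $\sigma_0$ be uniform on $\Gamma$ and independent of everything else. Define a detector $x^\circ$ that takes from each list the member closest to $\sigma_0\check x$ and outputs the resulting candidate.

Let $\sigma_1\in\Gamma$ minimize $H(\check x,\sigma_1x)$, and put $\sigma=\sigma_0\sigma_1$. Then $\sigma$ is uniform on $\Gamma$ and independent of $(x,G,y,\xi)$. Thus $(\sigma x,G,y,\xi)$ has the same law as $(x,G,y,\xi)$, and both Lemma~\ref{le:list} and~\eqref{eq:ref} apply with $\sigma x$ in place of $x$.

With probability $1-P_w$ we have $H(\sigma_0\check x,\sigma x)\le p_0n/10$. If the conclusion of Lemma~\ref{le:list} also holds, the accurate member of each list is within $(p_0/10+o(1))n$ of $\sigma_0\check x$, while the others are at distance at least $(3p_0/20-o(1))n$. Hence $x^\circ=\hat x[\sigma x]$, except with probability $P_w+n^{-\omega(1)}$. By~\eqref{eq:ref}, $x^\circ$ satisfies both bounds of the theorem.

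Finally, Step 3 picks the candidate with the largest conditional probability of $\ell=0$ given $(G,y,\xi,\sigma_0)$. It therefore succeeds at least as often as $x^\circ$, although it never computes $\check x$.
\end{IEEEproof}

\section{Explicit Conditions}

This section evaluates the two quantities in~\eqref{eq:main}. For $u\ne v$ and an outcome $y$ with $g_u(y)g_v(y)>0$, define
\[
Z_{uv}(t,y)=g_u(y)^tg_v(y)^{1-t}\Big(\sum_wp_w\int f_{uw}^tf_{vw}^{1-t}\,d\nu\Big)^{n-1},
\]
and let $t_y=t_{uv}(y)$ be its smallest minimizer over $t\in[0,1]$.

\begin{theorem}\label{th:single}
Within constant factors depending only on $k,p_0,\rho$,
\begin{equation}\label{eq:single}
\lambda\asymp n\sum_{u<v}\int_{g_ug_v>0}\frac{Z_{uv}(t_y,y)}{1+t_y(1-t_y)d_{uv}}\,d\mu(y).
\end{equation}
Exact recovery is possible if and only if $P_w$ and the right-hand side both tend to zero.
\end{theorem}

Letting $t$ depend on the outcome is the idea behind the Chernoff--TV divergence~\cite{ADJP}, which corresponds to the numerator of~\eqref{eq:single}. The denominator comes from the tilting argument of~\cite{ZL}, which we carry out uniformly in $t_y\in[0,1]$.

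\begin{IEEEproof}
Let $q_u$ be the density of $(x_j,G_{1j})_{j\ge2}$ given $x_1=u$. The Bayes error among $k$ hypotheses is comparable to the sum of the pairwise errors, so
\[
P_g\asymp\sum_{u<v}\iint\min\big(g_u(y)q_u,\,g_v(y)q_v\big).
\]
Fix $u,v,y$ and write $t=t_y$. By symmetry assume $t\le\frac12$. Let $R=\log\frac{g_u(y)q_u}{g_v(y)q_v}$, and let $\EE_t$ refer to the density proportional to $q_u^tq_v^{1-t}$. The inner integral equals $Z_{uv}(t,y)\,I$, where
\[
I=\EE_t\min\big(e^{(1-t)R},e^{-tR}\big)\le1 .
\]
Since $\EE_tR$ is the derivative of $\log Z_{uv}(\cdot,y)$ at its minimizer, it is zero if $t>0$ and nonnegative if $t=0$.

Under $\EE_t$, the variable $R$ is a constant plus $n-1$ bounded i.i.d.\ terms. By~\eqref{eq:bounded}, the variance of one term is comparable to $\inf_{|s|\le2\log\rho}\sum_w\|f_{uw}-e^sf_{vw}\|^2$. Integration gives $\|f_{uw}-e^sf_{vw}\|\ge|1-e^s|$, and hence $\|f_{uw}-f_{vw}\|\le(1+\rho)\|f_{uw}-e^sf_{vw}\|$. The standard deviation $\varsigma$ of $R$ is therefore comparable to $d_{uv}$, and it suffices to show $I\asymp1/(1+t\varsigma)$.

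Let $\varsigma_0$ be a large constant. If $\varsigma\le\varsigma_0$, Chebyshev's inequality gives $I\ge\frac34e^{-2\varsigma_0}$. Otherwise we use the Berry--Esseen theorem: the probability that $R$ lies in any interval is within $C/\varsigma$ of its Gaussian value. For $t=0$ this gives $I\ge\PP_t(R\ge0)\ge\frac14$. For $t>0$, unit intervals have probability at most $C/\varsigma$, and summing over them gives $I\le C/(t\varsigma)$. Conversely, let $l=\min(\varsigma,\varsigma_0/t)\ge\varsigma_0$. The interval $[0,l]$ has probability at least $l/(5\varsigma)-C/\varsigma\ge l/(10\varsigma)$, and the integrand is at least $e^{-\varsigma_0}$ on it. Thus $I\ge c\min(1,1/(t\varsigma))$.
\end{IEEEproof}

Let $\TV$ denote total variation distance.

\begin{lemma}\label{le:weak}
Let $P_g\le n^{-\kappa}$ for a fixed $\kappa>0$. Then $P_w$ is negligible in each of the following cases.
\begin{enumerate}
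\item $\max_{u\ne v}B_{uv}\to0$.
\item $k=2$, $p_1=p_2$, $f_{11}=f_{22}$, and $\TV(g_1,g_2)$ is either zero or at least $1/\log\log n$.
\item The prior is fixed, and the edge probabilities are $W_{uv}\frac{\log n}{n}$ for a fixed matrix $W$ with positive entries and distinct rows. For each $\sigma$ preserving the prior and $W$, $\max_u\TV(g_u,g_{\sigma u})$ is either zero or at least $1/\log\log n$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:weak}.
\end{IEEEproof}

In the third case, the side information is unrestricted if only the identity preserves both the prior and $W$.

\section{The Binary Symmetric Model}

Let the labels be equiprobable on $\{+,-\}$, with $f_{++}=f_{--}$. Denote the log-likelihood ratio of the side information by $\hbar=\log(g_+(y_1)/g_-(y_1))$. For edge probabilities $a\frac{\log n}{n}$ within communities and $b\frac{\log n}{n}$ across, put $T=\log(a/b)$ and
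\[
K_n(h)=\frac{n^{1-(a+b)/2}}{2\cosh(h/2)}\sum_{j\in\mathbb Z}I_{|j|}\big(\sqrt{ab}\log n\big)\,e^{-|jT-h|/2},\qquad K_n(\infty)=0,
\]
where $I_j$ is the modified Bessel function of the first kind.

\begin{theorem}\label{th:binary}
For every side information, the least probability of failing to recover $x$ up to a global flip is
\[
(1+o(1))(1-e^{-\lambda})\pm n^{-\omega(1)},
\]
and this is attained in polynomial time. For the edge probabilities above, with $a,b$ varying in a fixed compact subset of $(0,\infty)$,
\begin{equation}\label{eq:bessel}
\lambda=(1+o(1))\,\EE K_n(|\hbar|)\pm n^{-\omega(1)}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
The lower bound is Theorem~\ref{th:converse}. For the upper bound we may assume $P_g\le n^{-1/2}$. Let $\delta=\TV(g_+,g_-)$. If $\delta\ge1/\log\log n$, apply Theorem~\ref{th:achieve} and Lemma~\ref{le:weak}; in this case the sign is recovered as well. Otherwise discard the side information, and let $P_g'$ be the new genie error. Since $\min(g_+q_+,g_-q_-)\ge\min(g_+,g_-)\min(q_+,q_-)$, we have $P_g'\le P_g/(1-\delta)=(1+o(1))P_g$. Now apply the same two results to the model without side information.

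For~\eqref{eq:bessel}, Lemma~\ref{le:stable} lets us compute $P_g$ with $\lfloor n/2\rfloor-1$ revealed nodes in each community. The numbers of neighbors in the two communities are sufficient statistics for the edges. On values up to $\log^2n$, their binomial mass functions are uniformly within a factor $1+o(1)$ of Poisson mass functions with means $\frac a2\log n$ or $\frac b2\log n$. Larger values have negligible probability. In the Poisson experiment the difference $j$ of the two counts is sufficient, and its laws under the two labels are
\[
Q_\pm(j)=n^{-(a+b)/2}e^{\pm jT/2}I_{|j|}\big(\sqrt{ab}\log n\big).
\]
Given an outcome with $|\hbar|=h$, the labels have probabilities $\alpha=1/(1+e^h)$ and $1-\alpha$ in some order. By the symmetry $j\mapsto-j$, the conditional error is
\begin{equation}\label{eq:kernel}
\sum_j\min\big\{\alpha Q_+(j),(1-\alpha)Q_-(j)\big\}=K_n(h)/n .
\end{equation}
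Averaging over the outcome gives~\eqref{eq:bessel}.
\end{IEEEproof}

In the rest of this section, $a$ and $b$ may depend on $n$, with finite limits $\lim a>\lim b>0$.

\subsection{Noisy Label Side Information}

Suppose each label is observed with error probability $\alpha\le\frac12$. Write $h=\log\frac{1-\alpha}{\alpha}=\beta\log n$, and assume that $\beta$ has a finite limit. In the notation of~\cite{SN18},
\[
\gamma=\sqrt{\beta^2+abT^2},\qquad \eta=a+b+\beta-\frac{2\gamma}{T}+\frac\beta T\log\frac{\gamma+\beta}{\gamma-\beta}.
\]
Let $\beta^*=T(a-b)/2$. The threshold found in~\cite{SN18} is $\eta=2$ for $\beta<\beta^*$, and $\beta=1$ for $\beta>\beta^*$.

\begin{corollary}\label{co:noisy}
If $\lim\beta<\lim\beta^*$, then with $\vartheta=\frac12\log\frac{\gamma+\beta}{\gamma-\beta}$,
\begin{equation}\label{eq:noisy1}
\lambda=(1+o(1))\frac{(1-\alpha)\,\Psi\,n^{1-\eta/2}}{\sqrt{2\pi(\gamma/T)\log n}},\qquad \Psi=\sum_{j\in\mathbb Z}e^{-\vartheta(j-h/T)-|jT-h|/2}\asymp1 .
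\end{equation}
In this case exact recovery up to a flip is possible if and only if
\[
(\eta-2)\log n+\log\log n\to+\infty .
\]
If instead $\frac{\beta-\beta^*}{T}\sqrt{\frac{2\log n}{a+b}}\to\zeta\in(-\infty,\infty]$, then
\begin{equation}\label{eq:noisy2}
\lambda=(1+o(1))\,n\alpha\,\Phi(\zeta),
\end{equation}
where $\Phi$ is the standard normal distribution function.
\end{corollary}

\begin{IEEEproof}
By~\eqref{eq:bessel} it suffices to evaluate $K_n(h)$. Put $z=\sqrt{ab}\log n$. Let $U$ be the difference of independent Poisson variables with means $ze^{\vartheta}/2$ and $ze^{-\vartheta}/2$. Its mean is $z\sinh\vartheta=h/T$, its variance is $z\cosh\vartheta=(\gamma/T)\log n$, and $I_{|j|}(z)=e^{z\cosh\vartheta-j\vartheta}\PP(U=j)$. Substitution gives the identity
\[
K_n(h)=(1-\alpha)\,n^{1-\eta/2}\sum_j\PP(U=j)\,e^{-\vartheta(j-h/T)-|jT-h|/2}.
\]
The condition $\beta<\beta^*$ is equivalent to $\vartheta<T/2$, so the weights decay geometrically on both sides of $h/T$. By the local limit theorem, $\sqrt{2\pi\,\mathrm{Var}\,U}\;\PP(U=j)$ is uniformly bounded and tends to one when $j-h/T$ is bounded. This proves~\eqref{eq:noisy1}.

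For~\eqref{eq:noisy2}, let $U$ have law $Q_+$. By~\eqref{eq:kernel}, $K_n(h)=n\alpha\,\EE\min(1,e^{h-TU})$. The variable $TU$ is asymptotically normal with mean $\beta^*\log n$ and variance $\frac12T^2(a+b)\log n\to\infty$. The expectation therefore tends to $\Phi(\zeta)$.
\end{IEEEproof}

For fixed $a,b,\beta$ exactly on the threshold, the optimal success probability thus converges to
\[
\begin{cases}
1&\text{when }\beta<\beta^*\text{ and }\eta=2,\\
e^{-1/2}&\text{when }\beta=\beta^*=1,\\
e^{-1}&\text{when }\beta=1>\beta^*.
\end{cases}
\]
In the first case the failure probability is of order $1/\sqrt{\log n}$.

\subsection{Partially Revealed Labels}

\begin{corollary}\label{co:erasure}
Suppose each label is erased with probability $\epsilon>0$ and revealed otherwise. Then
\[
\lambda=(1+o(1))\frac{\epsilon\,\coth(T/4)\,n^{1-(\sqrt a-\sqrt b)^2/2}}{\sqrt{8\pi\sqrt{ab}\log n}}\pm n^{-\omega(1)}.
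\]
Exact recovery up to a flip is possible if and only if
\[
\big((\sqrt a-\sqrt b)^2-2\big)\log n+2\log(1/\epsilon)+\log\log n\to+\infty .
\]
\end{corollary}

\begin{IEEEproof}
Here $\EE K_n(|\hbar|)=\epsilon K_n(0)$. Apply~\eqref{eq:noisy1} with $\alpha=\frac12$, for which $\vartheta=0$, $\gamma=T\sqrt{ab}$ and $\Psi=\coth(T/4)$.
\end{IEEEproof}

\subsection{General Features}

Theorem~\ref{th:binary} covers any number of features, discrete or continuous, which may be dependent given the label. Exact recovery up to a flip is possible if and only if $\EE K_n(|\hbar|)\to0$. For example, take fixed $a,b,s,\beta$ and an outcome of probability $n^{-s}$ with $|\hbar|=\beta\log n$. By Corollary~\ref{co:noisy}, its contribution to $\lambda$ is of order $n^{1-s-\eta/2}/\sqrt{\log n}$ if $\beta<\beta^*$, and of order $n^{1-s-\beta}$ if $\beta\ge\beta^*$. The exponents give the finite-alphabet thresholds of~\cite{SN18,SN19}, and the remaining factors decide the cases of equality.

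\appendices

\section{Proof of Lemmas~\ref{le:mgf} and~\ref{le:crude}}\label{app:mgf}

All expectations are conditional on $x$. Let $X_j=\log(f_{vz_j}/f_{uz_j})$. By~\eqref{eq:bounded}, $|X_j|\le2\log\rho$ and $\|X_j\|\le\rho d_{uv}/\sqrt n$. So $X_j$ has second moment at most $Cd_{uv}^2/n$ under every edge density. Under $f_{uz_j}$ the mean of $e^{X_j}$ is one, so by Taylor expansion the mean of $X_j$ is $O(d_{uv}^2/n)$. Passing to the true density $f_{ux_j}$ changes this mean by at most
\[
\|f_{ux_j}-f_{uz_j}\|\,\|X_j\|\le\rho\,d_{x_jz_j}d_{uv}/n .
\]
Hence $\sum_j(|\EE X_j|+\EE X_j^2)\le C\theta$. For $|t|\le2$ we have $\EE e^{tX_j}\le1+t\EE X_j+C\EE X_j^2$, and independence gives $\EE e^{t\Lambda}\le e^{C\theta}$. Also $\EE\Lambda^2\le C(\theta+\theta^2)$ and $\EE e^{2|\Lambda|}\le2e^{C\theta}$. The Cauchy--Schwarz inequality completes the proof of Lemma~\ref{le:mgf}.

For Lemma~\ref{le:crude}, let $J'\subseteq J$ be the set on which $z$ is wrong, and let $R=S_i(v;x_J)-S_i(u;x_J)$. Then
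\[
S_i(v;z)-S_i(u;z)=R+\Lambda_{iv}(z_{J'})-\Lambda_{iv}(x_{J'}).
\]
By Markov's inequality with exponent $\frac14$ and H\"older's inequality, the probability in the lemma is at most
\[
e^{\Delta/4}\big(\EE e^{R/2}\big)^{1/2}\big(\EE e^{\Lambda_{iv}(z_{J'})}\big)^{1/4}\big(\EE e^{-\Lambda_{iv}(x_{J'})}\big)^{1/4}.
\]
Every label occurs at least $p_0n/4$ times in $x_J$, so~\eqref{eq:aff} gives $\EE e^{R/2}\le CB_{uv}e^{-cd_{uv}^2}$. Lemma~\ref{le:mgf} applies to the other two factors with
\[
\theta\le d_{uv}^2/L+d_{uv}(\log n)^{0.46}=o(d_{uv}^2+\log n).
\]
This proves the first claim. The second follows by applying the first with $\Delta+1$, since $\PP(\tau|\xi_{iu}-\xi_{iv}|>1)$ is negligible.

\section{Proof of Lemma~\ref{le:stable}}\label{app:stable}

For $m=(m_1,\dots,m_k)$, consider observing the side information of a node together with its edges to $m_w$ nodes of each label $w$. Let $q_u^m$ be the density of these observations under label $u$. The least error probability is
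\[
e(m)=\int F\big((p_uq_u^m)_{u\in[k]}\big),\qquad F(s)=\sum_us_u-\max_us_u .
\]
The function $F$ is homogeneous of degree one and nondecreasing in each coordinate, and $F(s)\ge\min(s_u,s_v)$ for $u\ne v$.

{\em Step 1: $e(m)$ is nearly constant over typical counts.} Join two labels if $d_{uv}\le\log n$, and call the connected components groups. For a group $\mathcal K$, define $e_{\mathcal K}(m)$ like $e(m)$ but using only the labels in $\mathcal K$. Then
\[
0\le e(m)-\sum_{\mathcal K}e_{\mathcal K}(m)\le\sum_{u,v\text{ in different groups}}\int\min(q_u^m,q_v^m),
\]
and the right-hand side is negligible by~\eqref{eq:aff}.

Let $m^-_w=\lfloor np_w-n/\log^4n\rfloor$. The experiment $m$ consists of the experiment $m^-$ and $O(n/\log^4n)$ further edges, whose joint density under label $u$ we denote by $\phi_u$. Within a group, $d_{uv}\le k\log n$, so~\eqref{eq:aff} gives
\[
\TV(\phi_u,\phi_v)^2\le1-\Big(\int\sqrt{\phi_u\phi_v}\Big)^2=O(\log^{-2}n).
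\]
Thus $\phi=\min_{u\in\mathcal K}\phi_u$ has integral $1-o(1)$. Since $q_u^m\ge q_u^{m^-}\phi$ for $u\in\mathcal K$, the properties of $F$ imply $e_{\mathcal K}(m)\ge(1-o(1))e_{\mathcal K}(m^-)$. Further observations cannot increase a Bayes error, so also $e_{\mathcal K}(m)\le e_{\mathcal K}(m^-)$. Therefore $e(m)=(1+o(1))e(m^-)$ up to a negligible term, uniformly over typical counts.

The genie error is the average of $e(m)$ over the counts of $x_2,\dots,x_n$, which are typical except with negligible probability. Hence $e(m)=P_g+o(\Pb)$.

{\em Step 2: the perturbation costs a factor $1+o(1)$.} Except with negligible probability, $\max_u|\xi_{iu}|\le\log n$. Let $s^*$ be the largest posterior probability, and $s$ that of the label chosen by the perturbed rule. Then $s^*\le e^{2/\log n}s$. If $s<s^*$, we have $s\le1-s^*$, and so
\[
1-s=(1-s^*)+(s^*-s)\le e^{2/\log n}(1-s^*).
\]
Averaging shows that $\PP(E_i(x_J)\mid x_J)$ lies between $e(m)$ and $(1+o(1))e(m)+o(\Pb)$. This proves the first part.

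{\em Step 3: small margins are rare.} Write $Y_{iv}(x_J)=R+\chi$, where $R=\log\frac{p_uq_u^m}{p_vq_v^m}$ and $\chi$ is an independent $\mathcal N(0,2\tau^2)$ variable. On $\{R\le\Delta+1\}$ we have $p_uq_u^m\le e^{\Delta+1}\min(p_uq_u^m,p_vq_v^m)$. Hence
\[
\PP(R\le\Delta+1\mid x)\le p_0^{-1}e^{\Delta+1}e(m)\le Ce^{\Delta}\Pb .
\]
Given $R$, the event $|R+\chi|\le\Delta$ has probability at most $\Delta/\tau$. If $R>\Delta+1$, this event requires $|\chi|>1$, which has negligible probability. This proves the second part.

\section{Proof of Lemma~\ref{le:list}}\label{app:list}

The graph is used to separate labels that are far apart in $d$, and the side information to separate the rest. The clustering analysis follows the usual low-rank argument; see, e.g.,~\cite{LR}.

{\em Classes of labels.} There are fewer than $k^2$ values $d_{uv}$ with $u\neq v$. So for some $D=L^j(\log n)^{0.4}$ with $0\le j<k^2$, none of them lies in $(D,LD]$. Note that $D\le(\log n)^{0.45}$. Since $L>2$ for large $n$, the triangle inequality makes $d_{uv}\le D$ an equivalence relation. Let $k'$ be the number of its classes.

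{\em The procedure.} If $k'=1$, all of $V$ is one cluster. Otherwise, for each pair $u<v$ in different classes, choose $w$ attaining the maximum in $d_{uv}$ and set
\[
\psi_{uv}=\frac{f_{uw}-f_{vw}}{\|f_{uw}-f_{vw}\|}.
\]
Form the symmetric matrix $(\psi_{uv}(G_{ij}))_{i,j\in V}$ with zero diagonal, and place these matrices side by side to obtain $A$. Let $\hat A$ be a best rank-$k$ approximation of $A$. By exhaustive search, choose $k'$ rows of $\hat A$ as centers so as to minimize $\sum_i\|\hat A_i-\mathsf c_i\|^2$, where $\mathsf c_i$ is the center nearest to row $i$. Nodes with the same center form a cluster.

For each bijection from clusters to classes, output the labeling that gives node $i$ the label maximizing $g_u(y_i)$ within the class assigned to its cluster. Since $k$ is fixed, all of this takes polynomial time.

{\em The signal.} Let $M$ have the same shape as $A$, with entries $\int\psi_{uv}f_{x_ix_j}d\nu$, including on the diagonals. Row $i$ depends only on $x_i$; call it $M^{(x_i)}$. Thus $M$ has rank at most $k$. Corresponding entries of $M^{(u)}$ and $M^{(v)}$ differ by at most $d_{uv}/\sqrt n$. When $u,v$ are in different classes, equality holds in the block of $\psi_{uv}$ at all columns with $x_j=w$. Hence
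\begin{equation}\label{eq:rows}
\|M^{(u)}-M^{(v)}\|\le kd_{uv}\ \text{ always},\qquad \|M^{(u)}-M^{(v)}\|\ge cd_{uv}\ \text{ across classes}.
\end{equation}

{\em The noise.} We use~\cite[Corollary 3.12 and Remark 3.13]{BvH}. If $X$ is a symmetric matrix of order at most $n$ with independent centered entries on and above the diagonal, $|X_{ij}|\le s_*$ and $\max_i\sum_j\EE X_{ij}^2\le s^2$, then
\[
\PP(\|X\|_{\rm op}\ge Cs+t)\le ne^{-t^2/(Cs_*^2)}\qquad(t\ge0),
\]
with a universal $C$. Each centered block of $A$ has $s^2\le\rho n$ and $s_*\le2\rho\sqrt n(\log n)^{-0.4}$. The diagonal entries of each block of $M$ are at most $\rho$ in absolute value. Taking $t=\sqrt nD$, we obtain $\|A-M\|_{\rm op}\le C\sqrt nD$ except with negligible probability. The matrix $\hat A-M$ has rank at most $2k$ and operator norm at most $2\|A-M\|_{\rm op}$. Therefore $\|\hat A-M\|_F^2\le CnD^2$.

{\em The clusters.} Each class has at least $cn$ nodes in $V$, so it has a node with $\|\hat A_i-M^{(x_i)}\|\le CD$. By~\eqref{eq:rows}, using these rows as centers costs at most $CnD^2$. The optimal centers cost no more, and hence
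\begin{equation}\label{eq:cost}
\sum_{i\in V}\|\mathsf c_i-M^{(x_i)}\|^2\le CnD^2 .
\end{equation}
Averaging again, each class has a center within $CD$ of all its vectors $M^{(u)}$. Vectors of different classes are at least $cLD$ apart, so this defines a bijection between centers and classes. Let $z$ be the labeling output for this bijection.

If node $i$ is assigned its own class, then $d_{x_iz_i}\le D$. Otherwise $d_{x_iz_i}>LD$, and
\[
\|\mathsf c_i-M^{(x_i)}\|\ge cd_{x_iz_i}-CD\ge c'd_{x_iz_i}.
\]
By~\eqref{eq:cost}, $\sum_id_{x_iz_i}^2\le CnD^2$; this also holds trivially if $k'=1$. Consequently $O(n/L^2)$ nodes are assigned a wrong class, and $\sum_id_{x_iz_i}\le Cn(\log n)^{0.45}$.

{\em Labels within a class.} For $u\ne v$ in the same class, \eqref{eq:lecam} gives
\[
\PP\big(g_v(y_i)\ge g_u(y_i)\mid x_i=u\big)\le B_{uv}\le Cn^{-\kappa/2}e^{CD^2}\le n^{-\kappa/3}.
\]
By Hoeffding's inequality, except with negligible probability, such events occur at no more than $n^{1-c}$ nodes. Thus $H(z,x_V)=O(n/L^2)$, and $z$ is accurate.

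Finally, each cluster has at least $p_0n/4$ nodes. Two different bijections assign different classes to some cluster, and their labelings disagree on all of it.

\section{Proof of Lemma~\ref{le:weak}}\label{app:weak}

In the first case, the guesses $\arg\max_ug_u(y_i)$ err independently with probability $o(1)$, and Hoeffding's inequality applies.

In the other cases, apply Lemma~\ref{le:list} with $V=[n]$. The statements below hold except with negligible probability. If there is only one class, the list consists of a single accurate labeling and we are done. Otherwise the classes are singletons: in the second case because $k=2$, and in the third because $d_{uv}\asymp\sqrt{\log n}$. The list then consists of the relabelings of one labeling with at most $n/L=o(n/\log\log n)$ errors.

In each cluster, the frequency of each event $\{g_u(y_i)>g_v(y_i)\}$ is within $o(1/\log\log n)$ of its probability under the true label of that cluster. These events attain the distances $\TV(g_u,g_v)$. Keep a member of the list only if all these frequencies are within $1/(3\log\log n)$ of the values it predicts. The accurate member is kept, and its relabeling by $\sigma$ is discarded if $\max_u\TV(g_u,g_{\sigma u})\ge1/\log\log n$. In the second case, every surviving member therefore differs from the accurate one by an element of $\Gamma$.

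In the third case we also check the cluster sizes and edge counts. For fixed $\delta>0$, a given set of $\lceil\delta n\rceil$ nodes meets more than $C\delta n\log n$ edges with probability at most $e^{-c\delta n\log n}$, by the Chernoff bound. A union bound over at most $2^n$ sets shows that no such set does. The cluster sizes and edge counts thus estimate the prior and $W$ to within $O(\delta)$. For small enough $\delta$, comparison with the model discards every $\sigma$ that does not preserve both. Again only elements of $\Gamma$ survive, and any surviving member has $\ell=o(1)$.

\end{document}
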